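\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{Theorem}{Theorem}[section]
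\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Strictly stationary solutions of L\'evy-driven CARMA equations and of linear systems of PDEs on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all coprime polynomials $a,b$ for which the equation $a(\partial)Y=b(\partial)\La$ on $\R^d$ has a strictly stationary solution for every L\'evy basis $\La$. This happens if and only if no factor of $a$ has a power of a real linear form as its principal part. More generally, we characterize the systems of partial differential equations with constant coefficients for which pathwise solvability implies stationary solvability. For isotropic CARMA equations, stationary solutions always exist and are never unique. For causal CARMA equations, a stationary solution exists precisely under a logarithmic moment condition of order $d$, and it is unique.
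\end{abstract}

\section{Introduction}

The theory of continuous-time autoregressive moving average (CARMA) processes rests on a theorem of Brockwell and Lindner \cite{BL}. Let $a$ and $b$ be coprime polynomials with $\deg b<\deg a$, and let $L$ be a non-deterministic L\'evy process. Then $a(\partial_t)Y=b(\partial_t)\partial_tL$ has a strictly stationary solution if and only if $a$ has no zero on the imaginary axis and $\E\log^+|L(1)|<\infty$, and this solution is unique. Nothing is assumed about the form of $Y$, so the equation and stationarity together define the model.

Several spatial versions have been proposed. Brockwell and Matsuda \cite{BM} convolve a L\'evy basis $\La$ on $\R^d$ with an isotropic kernel. Pham \cite{Pham} defines the causal CARMA random field as a linear functional of the mild solution to the state equation
\begin{equation}\label{state}
(I_p\partial_d-A_d)\cdots(I_p\partial_1-A_1)X=\mathbf{c}\La,
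\end{equation}
assuming that $\La$ has a logarithmic moment of order $d$. Berger \cite{Berger1} relates both models to the \emph{CARMA equation}
\begin{equation}\label{carma}
a(\partial)Y=b(\partial)\La,
\end{equation}
where $a$ and $b$ are non-zero polynomials in $d$ variables. In these works the solution is a convolution of the noise with a kernel, and the moment conditions concern that convolution. Berger \cite{Berger2} notes that uniqueness of the stationary solution is open and turns to spaces with growth restrictions. For equations on the lattice, see Drapatz \cite{Drapatz}.

Here we study \eqref{carma} as Brockwell and Lindner did, with no assumption on $Y$ besides strict stationarity. The answer depends on an algebraic property which every non-constant polynomial has if $d=1$, but few have if $d\geq2$. We call a polynomial \emph{axial} if its principal part is
\[
c\,(v\cdot z)^m\qquad\text{for some } v\in\R^d\setminus\{0\},\ c\in\C\setminus\{0\},\ m\geq1.
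\]
For coprime $a$ and $b$, Theorem~\ref{dichotomy} gives the following dichotomy. If $a$ has no axial factor, then \eqref{carma} has a strictly stationary solution for \emph{every} L\'evy basis, however heavy its tails and wherever the zeros of $a$ lie. The solution can be chosen as a mixing function of the noise. If $a$ has an axial factor, then a logarithmic moment of positive order is necessary. Moreover, a single non-axial irreducible factor destroys uniqueness (Theorem~\ref{nonunique}). For sufficiently smoothing elliptic equations, the stationary solutions even approximate the finite-dimensional distributions of every continuous stationary random field. The causal model lies on the other side of the dichotomy, and Theorem~\ref{causal} gives exact conditions for existence and uniqueness for a class of equations containing both models.

Behind these statements is our main result, Theorem~\ref{main}, which concerns an arbitrary system $P(\partial)Y=F$ with constant coefficients. Every stationary $F$ on a free flow that admits a pathwise solution admits a stationary one if and only if the system has no \emph{axial consequence}. This means that no non-trivial combination of derivatives of the unknowns is forced to satisfy a scalar equation with an axial symbol. The theorem thus determines when the solvability theorem of Ehrenpreis and Malgrange holds for stationary random fields.

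Individual operators have been treated before. Weiss \cite{Weiss} constructed stationary random entire functions, and Gl\"ucksam and Weiss \cite{GW} did so in several complex variables. Tsirelson \cite{Tsirelson} found a stationary vector field with constant non-zero divergence. Closest to our work, Slutsky, Sodin and Wennman \cite{SSW} obtain equivariant right inverses of the Laplacian, of $\bar\partial$ in the plane and of the heat operator. Their results hold in the Borel category and are in that respect stronger than ours. They start from a Runge theorem for disjoint unions of balls or similar sets, which fails for general operators. The phenomenon belongs to the continuum, since stationary harmonic functions on $\Z^d$ are constant \cite{BouRabee}.

We take from \cite{Weiss,GW} the scheme of successive approximation on Rokhlin towers. Our contribution is to show that a suitable approximation theorem holds for every system without axial consequence, hyperbolic ones included, and that an axial consequence is a true obstruction. The approximation takes place on grids whose walls are adapted to the points at infinity of the characteristic varieties. For a single equation, the underlying Lemma~\ref{separation} is a form of the classical uniqueness theorem for solutions with bounded support in a slab (John \cite{John}, H\"ormander \cite[Section~5.7]{H63}). For holomorphic functions, it plays the part of Kallin's separation lemma \cite{Kallin}. The obstruction uses Tychonoff-type solutions supported in a tube, which go back to Cohoon \cite{Cohoon}; see also \cite{CK}.

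Section~\ref{prelim} collects facts on L\'evy bases and flows. Section~\ref{systems} contains the theorem on systems and its proof. In Section~\ref{fields} we turn to the CARMA equation and discuss existence, non-uniqueness and the causal case.

We write $C$ and $c$ for positive constants that may vary, $\bi$ for the imaginary unit and $\tau_tf=f(\cdot+t)$ for translation. The product $z\cdot t=\sum_jz_jt_j$ is bilinear, so that $a(\partial)\ee^{z\cdot t}=a(z)\ee^{z\cdot t}$. The principal part of a polynomial is its homogeneous part of highest degree. We let $H^s_\loc$ denote the local Sobolev space on $\R^d$, with $H^\infty_\loc=C^\infty$. Coefficients and solutions may be complex. If the data are real, the real part of a solution is again a solution.

\section{L\'evy bases and stationary random distributions}\label{prelim}

A \emph{L\'evy basis} $\La$ with characteristics $(\beta,\sigma^2,\nu)$ is a random distribution on $\R^d$ such that $\E\ee^{\bi\langle\La,f\rangle}=\exp\int\Psi(f(t))\,\dd t$ for real test functions $f$, where
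\[
\Psi(u)=\bi\beta u-\tfrac12\sigma^2u^2+\int_\R\big(\ee^{\bi ux}-1-\bi ux\mathbf 1_{\{|x|\leq1\}}\big)\,\nu(\dd x).
\]
We always assume that $\La$ is non-deterministic, that is, $\sigma\neq0$ or $\nu\neq0$. By the L\'evy--It\^o decomposition, $\La$ is the sum of a basis with finite variance and a locally finite sum of point masses. Hence $\La\in H^s_\loc$ almost surely for $s<-d/2$. For $\theta\in C_c^\infty$ and $r\geq0$, the same decomposition and \cite[Theorem~25.3]{Sato} show that
\begin{equation}\label{logmom}
\int_{|x|>1}(\log|x|)^r\,\nu(\dd x)<\infty\quad\Longrightarrow\quad\E\big(\log^+\|\theta\La\|_{H^s}\big)^r<\infty.
\end{equation}

\begin{Definition}
\begin{enumerate}
\item A random distribution $Y$ is \emph{strictly stationary} if $\tau_tY$ has the law of $Y$ for all $t\in\R^d$. It is a \emph{strictly stationary solution} of \eqref{carma} if, in addition, it is defined on a probability space carrying $\La$ and satisfies \eqref{carma} almost surely.
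\item A \emph{flow} is a standard probability space $(\Omega,\mathcal F,\P)$ with a jointly measurable, measure-preserving action $(T_t)_{t\in\R^d}$. It is \emph{free} if, for almost every $\om$, we have $T_t\om\neq\om$ for all $t\neq0$.
\item A random distribution $Y$ on a flow is \emph{equivariant} if $Y(T_t\om)=\tau_tY(\om)$ for all $t$ and all $\om$ in an invariant set of full measure.
\end{enumerate}
\end{Definition}

Equivariant random distributions on the same flow are jointly strictly stationary. The law of $\La$ on $H^s_\loc$, with $T_t=\tau_t$, is a mixing flow, which we call the \emph{flow of $\La$}. It is free. Indeed, the group of periods of $\La$ is almost surely constant by ergodicity, and a fixed non-zero period would contradict the independence of $\La$ on distant sets.

We use the Rokhlin lemma in the following form, due to Lind \cite{Lind}.

\begin{Proposition}\label{rokhlin}
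For every free flow and all $L,\eps>0$, there is a measurable set $B\subset\Omega$ such that $(t,\xi)\mapsto T_t\xi$ is injective on $[0,L)^d\times B$ and its image has probability greater than $1-\eps$. On this image, $\P$ is the product of Lebesgue measure and a measure on $B$.
\end{Proposition}

The image is called a \emph{tower} with \emph{base} $B$ and \emph{side} $L$. All our necessary conditions come from the next two estimates.

\begin{Lemma}\label{estimates}
\begin{enumerate}
\item Let $Y$ be strictly stationary, $K\subset\R^d$ compact and $\eps>0$. There is an integer $n$ such that $\P(|\langle Y,f\rangle|>n\|f\|_{C^n})\leq\eps$ for every test function $f$ supported in a translate of $K$.
\item There is an absolute constant $C_0$ such that $\P(|\langle\La,f\rangle|>R)\leq1/8$ implies
\[
\int_{\R^d}\Big(\frac{\sigma^2|f(t)|^2}{R^2}+\int_\R\Big(1\wedge\frac{|xf(t)|^2}{R^2}\Big)\nu(\dd x)\Big)\dd t\leq C_0.
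\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) A distribution has finite order on $K$. Hence the events that $|\langle Y,f\rangle|\leq n\|f\|_{C^n}$ for all $f$ supported in $K$ increase to $\Omega$. Stationarity takes care of the translates.

(2) We may assume that $f$ is real. For $0\leq u\leq1/(2R)$, we have $|\E\ee^{\bi u\langle\La,f\rangle}|\geq\frac78\cos\frac12-\frac18\geq\frac12$, so that $-\int\Re\Psi(uf(t))\,\dd t\leq\log2$. Now average over $u$ and use $1-y^{-1}\sin y\geq c(1\wedge y^2)$.
\end{proof}

\section{Stationary solutions of systems with constant coefficients}\label{systems}

In this section, $P$ is a matrix of polynomials with $l$ columns and $s\in\R\cup\{\infty\}$ is fixed. We put
\[
\cX=H^s_\loc(\R^d;\C^l),\qquad\cN=\{h\in\cX\colon P(\partial)h=0\}.
\]
Both are separable Fr\'echet spaces on which the translations act continuously.

\begin{Definition}
The matrix $P$ has an \emph{axial consequence} if there are an axial polynomial $\pi$ and row vectors of polynomials $\br$ and $\bq$ such that $\pi\br=\bq P$, while $\br$ is not a polynomial combination of the rows of $P$.
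\end{Definition}

Principal parts are multiplicative, so every non-constant factor of an axial polynomial is axial. A non-zero scalar polynomial therefore has an axial consequence if and only if it has an axial factor.

\begin{Theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $P$ has no axial consequence.
\item For every free flow and every measurable $U\colon\Omega\to\cX$ such that $F=P(\partial)U$ is equivariant, there is an equivariant $Y\colon\Omega\to\cX$ with $P(\partial)Y=F$ almost surely.
\end{enumerate}
If (1) fails, then there are a free flow and a smooth $U$ as in (2) such that $P(\partial)Y=F$ has no strictly stationary distributional solution, even on an extension of the probability space.
\end{Theorem}

\begin{Remark}\label{selection}
The pathwise solution $U$ is supplied by the deterministic theory. A continuous linear surjection between separable Fr\'echet spaces is open, and so it has a Borel right inverse by the selection theorem of Kuratowski and Ryll-Nardzewski. For a scalar polynomial $a\neq0$, the operator $a(\partial)$ maps $\{u\in H^s_\loc\colon a(\partial)u\in H^s_\loc\}$ onto $H^s_\loc$; see \cite[Section~10.6]{H2}. Hence $U$ exists for every equivariant $F$ with values in $H^s_\loc$. For a general system, $U$ exists for every smooth $F$ that satisfies the compatibility conditions, by the Ehrenpreis--Malgrange theorem \cite[Section~7.6]{HSCV}.
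\end{Remark}

The proof of Theorem~\ref{main} occupies the next three subsections.

\subsection{Approximation on a grid}

Let $\fp_1,\dots,\fp_M$ be the associated primes of the quotient of $\C[z]^l$ by the rows of $P$, and let $V_1,\dots,V_M\subset\C^d$ be their zero sets. The zero divisors of a finitely generated module form the union of its associated primes. Thus $P$ has no axial consequence if and only if no $\fp_i$ contains an axial polynomial. We need the following parts of the fundamental principle of Ehrenpreis and Palamodov; see \cite[Chapter~8]{Bjork}, \cite[Section~7.7]{HSCV} or \cite[Section~2]{AHS}.

\begin{Proposition}\label{FP}
There are finitely many $\C^l$-valued polynomials $B_{ij}(t,z)$ such that the functions $t\mapsto B_{ij}(t,z)\ee^{z\cdot t}$ with $z\in V_i$ solve $P(\partial)h=0$. If $\cN_i$ denotes their span for fixed $i$, then $\cN_1+\dots+\cN_M$ is dense in the space of smooth solutions. A row vector $\br$ is a polynomial combination of the rows of $P$ if and only if $\br(\partial)h=0$ for all smooth solutions $h$.
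\end{Proposition}

By mollification, $\cN_1+\dots+\cN_M$ is also dense in $\cN$.

For a prime ideal $\fp$ with zero set $V$, let $V_\infty$ be the common zero set of the principal parts of the elements of $\fp$. This is a complex cone, and the points at infinity of the projective closure $\overline V$ are the points $[0:w]$ with $w\in V_\infty\setminus\{0\}$.

\begin{Lemma}\label{normals}
If $\fp$ contains no axial polynomial, then the vectors $\Re w$, $w\in V_\infty$, span $\R^d$.
\end{Lemma}
\begin{proof}
Otherwise some $v\in\R^d\setminus\{0\}$ is orthogonal to $\Re w$ and $\Re(\bi w)$ for all $w\in V_\infty$. Then $v\cdot z$ vanishes on $V_\infty$. By the Nullstellensatz, $(v\cdot z)^m=\sum_jg_jf_j^*$ for some $m\geq1$, where $f_j^*$ is the principal part of some $f_j\in\fp$. We may take $g_j$ homogeneous of degree $m-\deg f_j$. Then $\sum_jg_jf_j\in\fp$ is axial.
\end{proof}

\begin{Lemma}\label{separation}
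Let $w\in V_\infty$ and $v=\Re w$. Let $K_-,K_+\subset\R^d$ be compact sets with
\[
\alpha_-:=\max_{t\in K_-}v\cdot t<\min_{t\in K_+}v\cdot t=:\alpha_+.
\]
Suppose that $f_-$ and $f_+$ are entire functions which agree on $V$ and satisfy
\begin{equation}\label{PW}
|f_\pm(z)|\leq C(1+|z|)^C\exp\Big(\max_{t\in K_\pm}t\cdot\Re z\Big),\quad z\in\C^d.
\end{equation}
Then $f_-=f_+=0$ on $V$.
\end{Lemma}
\begin{proof}
Suppose that $f_-(z_0)\neq0$ for some $z_0\in V$. Any two points of an irreducible variety lie on an irreducible curve in it \cite[Section~6]{Mumford}. Choose such a curve in $\overline V$ through $z_0$ and $[0:w]$. Its normalization, with the finitely many points at infinity removed, is a connected Riemann surface on which $f_-$ is holomorphic and not identically zero.

In a suitable local parameter $u$ at a point over $[0:w]$, the curve is given by $z=u^{-k}(w+O(u))$ with $k\geq1$. Substitute $u=(\zeta+\bi R)^{-1/k}$, where $R$ is large and $\Im\zeta\geq0$. This gives a holomorphic map $z(\zeta)=\zeta w+o(|\zeta|)$ into $V$. The function
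\[
g(\zeta)=\ee^{-(\alpha_-+\alpha_+)\zeta/2}f_-(z(\zeta))
\]
is holomorphic and of exponential type on the closed upper half-plane, and it is not identically zero. On the real axis, apply \eqref{PW} for $f_-$ as $\zeta\to\infty$ and for $f_+$ as $\zeta\to-\infty$. In both cases,
\[
\log|g(\zeta)|\leq-\tfrac12(\alpha_+-\alpha_-)|\zeta|+o(|\zeta|).
\]
By Carlson's theorem \cite[Section~5.8]{Titchmarsh}, a function of exponential type in a half-plane that decays exponentially on the boundary vanishes identically. This is a contradiction.
\end{proof}

Assume from now until Subsection~\ref{obstruction} that $P$ has no axial consequence. For each $i$, Lemma~\ref{normals} provides a basis $v_1,\dots,v_d$ of $\R^d$ consisting of real parts of vectors in $(V_i)_\infty$. For $\la>2\delta>0$, we call the sets
\[
K_\alpha=\{t\in\R^d\colon\la\alpha_j+\delta\leq v_j\cdot t\leq\la(\alpha_j+1)-\delta\text{ for }j=1,\dots,d\},\quad\alpha\in\Z^d,
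\]
the \emph{$i$-cells} with parameters $\la$ and $\delta$.

\begin{Lemma}\label{grid}
Let $A\subset\Z^d$ be finite, $h_\alpha\in\cN_i$ for $\alpha\in A$, $k\geq0$ and $\eta>0$. Then there is $h\in\cN_i$ such that $\|h-h_\alpha\|_{C^k(K_\alpha)}<\eta$ for all $\alpha\in A$.
\end{Lemma}
\begin{proof}
Let $\mu_\alpha$, $\alpha\in A$, be linear functionals with $|\mu_\alpha(f)|\leq C\|f\|_{C^k(K_\alpha)}$ whose sum annihilates $\cN_i$. By the Hahn--Banach theorem, it suffices to show that each $\mu_\alpha$ annihilates $\cN_i$. Fix one of the polynomials $B_{ij}$, and let $f_\alpha(z)$ be the value of $\mu_\alpha$ at $B_{ij}(t,z)\ee^{z\cdot t}$. Then $f_\alpha$ is entire and satisfies \eqref{PW} for $K_\alpha$, and $\sum_{\alpha\in A}f_\alpha=0$ on $V_i$.

We show by induction on $|A|$ that each $f_\alpha$ vanishes on $V_i$. If $|A|\geq2$, some hyperplane $\{v_n\cdot t=\la m\}$ with $m\in\Z$ strictly separates the cells into two non-empty families $A_-$ and $A_+$. Lemma~\ref{separation} applies to $f_-=\sum_{A_-}f_\alpha$ and $f_+=-\sum_{A_+}f_\alpha$. Hence both sums vanish on $V_i$, and the induction hypothesis applies to each of them.
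\end{proof}

Different varieties may require different grids. We combine them by passing to a coarser scale.

\begin{Proposition}\label{patching}
Let $\cU$ be an open neighborhood of $0$ in $\cX$ and $\eps>0$. For all sufficiently large $\ell$, the cubes $Q_j=\ell j+[0,\ell)^d$ have the following property. For every finite set $J\subset\Z^d$ and all $h_j\in\cN$, $j\in J$, there is $h\in\cN$ with
\begin{equation}\label{patch}
\Leb\{t\in Q_j\colon\tau_t(h-h_j)\notin\cU\}<\eps\ell^d,\quad j\in J.
\end{equation}
The set of such $h$ is open in $\cN$.
\end{Proposition}
\begin{proof}
Choose a symmetric neighborhood $\cU'$ of $0$ such that the sum of $M+1$ copies of $\cU'$ lies in $\cU$. There are $\rho,k,\eta$ such that $\cU'$ contains every smooth $f$ with $\|f\|_{C^k([-\rho,\rho]^d)}<\eta$. Consider cells with parameters $\la$ and $\delta=1$. Call $t\in Q_j$ \emph{good} if, for every $i$, the cube $t+[-\rho,\rho]^d$ lies in an $i$-cell that is contained in $Q_j$. The proportion of points of $Q_j$ that are not good is at most $C(1/\la+\la/\ell)$, where $C$ depends only on $\rho$ and the chosen bases. This is less than $\eps$ if first $\la$ and then $\ell$ is large.

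Now let the $h_j$ be given. The operators $\tau_t$, $t\in Q_j$, are equicontinuous. By Proposition~\ref{FP}, there are $h_{ji}\in\cN_i$ with $\tau_t(h_j-\sum_ih_{ji})\in\cU'$ for all $t\in Q_j$. By Lemma~\ref{grid}, there are $g_i\in\cN_i$ such that $\|g_i-h_{ji}\|_{C^k(K)}<\eta$ for every $j\in J$ and every $i$-cell $K\subset Q_j$. For $h=\sum_ig_i$ and every good $t\in Q_j$, we obtain $\tau_t(h-h_j)\in\cU$.

Finally, since $\cU$ is open, Fatou's lemma shows that the left-hand side of \eqref{patch} is upper semicontinuous in $h$.
\end{proof}

\subsection{Construction of equivariant solutions}

Let a free flow, $U$ and $F$ be as in Theorem~\ref{main}(2). After discarding an invariant null set, we have $F(T_t\om)=\tau_tF(\om)$ for all $t$ and $\om$. By a \emph{solution} we mean here a measurable map $Y\colon\Omega\to\cX$ with $P(\partial)Y=F$ everywhere. We call it \emph{$(\ell,\eps)$-equivariant} if there is an event $E$ with $\P(E)>1-\eps$ such that
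\[
Y(T_t\om)=\tau_tY(\om),\quad\om\in E,\ t\in[-\ell,\ell]^d.
\]
Given a tower with base $B$ and side $L$, and a measurable map $h\colon B\to\cN$, put
\begin{equation}\label{towersol}
Y^h(T_t\xi)=\tau_t\big(U(\xi)+h(\xi)\big),\quad t\in[0,L)^d,\ \xi\in B,
\end{equation}
and $Y^h=U$ off the tower. Then $Y^h$ is a solution. It is $(\ell,\eps)$-equivariant whenever the tower has probability greater than $1-\eps/2$ and $L\geq4d\ell/\eps$, as we see by taking $E=\{T_t\xi\colon t\in[\ell,L-\ell)^d,\ \xi\in B\}$. Thus $(\ell,\eps)$-equivariant solutions exist for all $\ell$ and $\eps$, and the next result proves that (1) implies (2) in Theorem~\ref{main}.

\begin{Proposition}\label{iteration}
For every neighborhood $\cU$ of $0$ in $\cX$ and every $\eps>0$, there is $\ell$ with the following property. For each $(\ell,\eps/2)$-equivariant solution $Y_1$, there is an equivariant $Y\colon\Omega\to\cX$ such that $P(\partial)Y=F$ almost surely and $\P(Y-Y_1\notin\cU)\leq3\eps$.
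\end{Proposition}
\begin{proof}
Fix a complete invariant metric on $\cX$ and $\delta>0$ such that $\cU$ contains the closed ball of radius $\delta$ around $0$. Let $\cU_n$ be the open ball of radius $2^{-n}\delta$, and put $\eps_n=2^{-n}\eps$. Choose $\ell_n\geq n$ such that Proposition~\ref{patching} holds for $\cU_n$ and $\eps_n$, and set $\ell=\ell_1$. We construct $(\ell_n,\eps_n)$-equivariant solutions $Y_n$, with events $E_n$, such that
\begin{equation}\label{step}
\P(Y_{n+1}-Y_n\notin\cU_n)\leq3\eps_n.
\end{equation}

Let $Y_n$ be given. Take a tower with base $B$, probability greater than $1-\eps_{n+1}/2$ and side $L\geq4d\ell_{n+1}/\eps_{n+1}$, where $L$ is a multiple of $\ell_n$. Divide $[0,L)^d$ into the cubes $Q_j$ of side $\ell_n$. For $\xi\in B$, put
\[
h_j(\xi)=\tau_{-\ell_nj}Y_n(T_{\ell_nj}\xi)-U(\xi).
\]
Since $F$ is equivariant, $h_j(\xi)\in\cN$. Let $h(\xi)$ be the first element of a fixed dense sequence in $\cN$ that satisfies \eqref{patch} for these $h_j(\xi)$, $\cU_n$ and $\eps_n$. It exists by Proposition~\ref{patching}, and it is measurable in $\xi$ by Fubini's theorem. Define $Y_{n+1}=Y^h$ by \eqref{towersol}.

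Suppose that $\om=T_t\xi\in E_n$ with $t\in Q_j$. Then $Y_n(T_{\ell_nj}\xi)=\tau_{\ell_nj-t}Y_n(\om)$, and therefore
\[
Y_{n+1}(\om)-Y_n(\om)=\tau_t\big(h(\xi)-h_j(\xi)\big).
\]
The complement of $E_n$, the complement of the tower and the part of the tower excluded in \eqref{patch} each have probability at most $\eps_n$. This proves \eqref{step}.

By the Borel--Cantelli lemma, almost every $\om$ lies in $E_n$ for all large $n$ and is a point of convergence of $(Y_n)$. For such an $\om$ and any $t$, we have $Y_n(T_t\om)=\tau_tY_n(\om)$ for large $n$. So the limit $Y$ exists on the whole orbit of $\om$, where it is equivariant and solves the equation. The points whose orbit consists almost everywhere of such $\om$ form a measurable invariant set of full measure. Summing \eqref{step} gives the bound on $Y-Y_1$.
\end{proof}

\subsection{The obstruction}\label{obstruction}

Let $\pi$ be axial of degree $m$. A real linear change of variables preserves stationarity and the class of L\'evy bases, and it multiplies $\nu$ by a constant. We may thus assume that the principal part of $\pi$ is $z_1^m$. We write $t=(t_1,t')$. If $d=1$, the variable $t'$ is absent and $\varphi=1$ below. The following construction is classical \cite{Cohoon}; we include it because we need the growth bound.

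\begin{Lemma}\label{tube}
Let $\gamma>m$. There are a non-zero $\varphi\geq0$ in $C_c^\infty(\R^{d-1})$, supported in any prescribed neighborhood of $0$, and a smooth solution $w$ of $\pi(-\partial)w=0$ with the following properties. The support of $w$ lies in $\R\times\supp\varphi$,
\[
\partial_1^jw(0,\cdot)=0\ \text{ for }j<m-1,\qquad\partial_1^{m-1}w(0,\cdot)=\varphi,
\]
and every derivative of $w$ is entire in $t_1$, with $|\partial^\alpha w(t)|\leq C_\alpha\exp(C_\alpha|t_1|^\gamma)$ for $t_1\in\C$.
\end{Lemma}
\begin{proof}
Up to sign, $\pi(-\partial)=\partial_1^m-\sum_{j<m}q_j(\partial')\partial_1^j$, where $\deg q_j\leq m-1-j\leq\vartheta(m-j)$ and $\vartheta=1-1/m$. Define polynomials by $S_0=\dots=S_{m-2}=0$, $S_{m-1}=1$ and $S_{k+m}=\sum_jq_jS_{k+j}$. By induction, $\deg S_k\leq\vartheta k$, and the moduli of the coefficients of $S_k$ sum to at most $C^k$.

Choose $\kappa>1$ with $\kappa\vartheta\leq1-1/\gamma$, and choose $\varphi$ in the Gevrey class of order $\kappa$, so that $|\partial^\alpha\varphi|\leq C^{1+|\alpha|}(|\alpha|!)^{\kappa}$. Then $|\partial^\alpha S_k(\partial')\varphi|\leq C_\alpha^{1+k}(k!)^{1-1/\gamma}$. The series $w=\sum_kt_1^kS_k(\partial')\varphi/k!$ has the stated properties, because $\sum_ku^k(k!)^{-1/\gamma}\leq C\exp(Cu^\gamma)$ for $u\geq0$.
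\end{proof}

Let $\chi$ be a smooth function on $\R$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $T\geq1$, put $\chi_T(t_1)=\chi(t_1)\chi(T-t_1)$ and
\[
\psi_T:=\pi(-\partial)(\chi_Tw)=\psi^-+\psi_T^+.
\]
Here $\psi^-=\pi(-\partial)(\chi w)$ is supported in $[-1,0]\times\supp\varphi$ and $\psi_T^+$ in $[T,T+1]\times\supp\varphi$. By Lemma~\ref{tube},
\begin{equation}\label{Rn}
R_n(T):=n\|\psi^-\|_{C^n}+n\|\psi_T^+\|_{C^n}\leq C_n\exp(C_nT^\gamma).
\end{equation}
By Lemma~\ref{estimates}(1), for every strictly stationary $G$ and every $\eps>0$, all sufficiently large $n$ satisfy
\begin{equation}\label{ends}
\P\big(|\langle G,\psi_T\rangle|>R_n(T)\big)\leq\eps\quad\text{for all }T\geq1.
\end{equation}
Thus the integral of $\pi(\partial)G$ against $w$ along an arbitrarily long tube is controlled by $G$ at the two ends.

\begin{proof}[End of the proof of Theorem~\ref{main}]
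Let $\pi\br=\bq P$ be an axial consequence. By Proposition~\ref{FP}, there is a real analytic solution $h$ of $P(\partial)h=0$ with $g=\br(\partial)h\not\equiv0$. After a translation, $g(0)\neq0$. We have $\pi(\partial)g=0$ and $\pi(-\partial)(\mathbf 1_{\{t_1\geq0\}}w)=\pm\delta_0\otimes\varphi$. Since $(\chi-\mathbf 1_{\{t_1\geq0\}})w$ has compact support, it follows that
\[
\langle g,\psi^-\rangle=\pm\int g(0,t')\varphi(t')\,\dd t'.
\]
Take $\varphi$ with support in $[-1,1]^{d-1}$, and so small that this number is not zero. Then the analytic function $t\mapsto\langle\tau_tg,\psi^-\rangle$ is non-zero almost everywhere.

Let $L_n=2^{n+4}$ for $n\geq1$. Let $\theta_n$ be smooth, supported in $(0,L_n/4)^d$ and equal to one on $D_n=[1,L_n/4-1]^d$, and let $W_n$ be the $L_n\Z^d$-periodic extension of $\theta_nh$. Take independent points $\om_n$, uniform in $[0,L_n)^d$, and let $T_t$ add $t$ to each $\om_n$ modulo $L_n$. This is a free flow. For constants $\kappa_n'>0$ to be chosen, put
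\[
U=\sum_n\kappa_n'\big(\tau_{\om_n}W_n-\mathbf 1_{\{\om_n\in D_n\}}\tau_{\om_n}h\big).
\]
On any bounded set, the $n$th term vanishes with probability $1-O(1/L_n)$. Hence the series is locally finite off an invariant null set, $U$ is smooth, and $F=P(\partial)U=\sum_n\kappa_n'P(\partial)\tau_{\om_n}W_n$ is equivariant.

Put $Z_n(T)=\langle\br(\partial)\tau_{\om_n}W_n,\psi_T\rangle$ and $T_n'=L_n/2$. If $\om_n\in[2,L_n/4-2]^d$, then $Z_n(T_n')=\langle\tau_{\om_n}g,\psi^-\rangle$, which is almost surely non-zero. If the first coordinate of $\om_n$ lies in $[L_n/4+1,L_n/2-1]$, then $Z_n(T_n')=0$. Both events have probability at least $p_0=8^{-d}$. Choose $\kappa_n'$ so large that
\[
\P\big(\kappa_n'|Z_n(T_n')|>2R_n(T_n')\big)\geq p_0/2.
\]
Then $\kappa_n'Z_n(T_n')$ lies outside any given closed disc of radius $R_n(T_n')$ with probability at least $p_0/2$.

Suppose that $Y$ is strictly stationary and $P(\partial)Y=F$. Then $G=\br(\partial)Y$ is strictly stationary and $\pi(\partial)G=\bq(\partial)F$. Therefore
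\[
\langle G,\psi_T\rangle=\langle\bq(\partial)F,\chi_Tw\rangle=\sum_k\kappa_k'Z_k(T),
\]
an almost surely finite sum of independent terms. Conditioning on all $\om_k$ with $k\neq n$ gives $\P(|\langle G,\psi_{T_n'}\rangle|>R_n(T_n'))\geq p_0/2$ for every $n$. This contradicts \eqref{ends}.
\end{proof}

\begin{Example}[Differential forms]
For the exterior derivative on $j$-forms and for $\bar\partial$ on $(0,j)$-forms with $j\geq1$, the quotient of $\C[z]^l$ by the rows of $P$ is torsion-free, because the Koszul complex is exact. For $\bar\partial$ on functions on $\C^n$, the only associated variety is a linear space on which no non-zero real linear form vanishes. None of these systems has an axial consequence. Hence, on a free flow, every smooth equivariant $\bar\partial$-closed $(0,j)$-form with $j\geq1$ has an equivariant primitive, and so does every smooth equivariant closed $j$-form with $j\geq2$. The gradient, on the other hand, has the axial consequence $\partial_1Y=F_1$.
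\end{Example}

\section{Stationary solutions of the CARMA equation}\label{fields}

\subsection{Existence}

\begin{Theorem}\label{dichotomy}
Let $a$ and $b$ be coprime.
\begin{enumerate}
\item If $a$ has no axial factor, then \eqref{carma} has a strictly stationary solution for every L\'evy basis $\La$. For any given $s<-d/2-\deg b$, it can be chosen in $H^s_\loc$ and as an equivariant function of $\La$, so that it is mixing.
\item If $a$ has an axial factor of degree $m$ and \eqref{carma} has a strictly stationary solution, then
\[
\int_{|x|>1}(\log|x|)^\delta\,\nu(\dd x)<\infty\quad\text{for all }0<\delta<1/m.
\]
\end{enumerate}
In particular, \eqref{carma} has a strictly stationary solution for every L\'evy basis if and only if $a$ has no axial factor.
\end{Theorem}
\begin{proof}
(1) Apply Theorem~\ref{main} and Remark~\ref{selection} to $F=b(\partial)\La$ on the flow of $\La$.

(2) Let $\pi$ be the axial factor, let $\gamma>m$, and use the notation of Subsection~\ref{obstruction}. The random distribution $G=(a/\pi)(\partial)Y$ is strictly stationary and solves $\pi(\partial)G=b(\partial)\La$. Hence
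\[
\langle G,\psi_T\rangle=\langle\La,b(-\partial)(\chi_Tw)\rangle.
\]
For $0\leq t_1\leq T$, the test function on the right equals $f:=b(-\partial)w$.

We first show that $f\not\equiv0$. Dividing $b$ by $\pi$ with respect to $z_1$ leaves a non-zero remainder. Let $j<m$ be its degree in $z_1$ and $b_j(z')$ its leading coefficient. Then $\partial_1^{m-1-j}f(0,\cdot)=\pm b_j(-\partial')\varphi$, which is non-zero because $\varphi$ has compact support. So there are $u\in\R$ and a non-empty open set $O\subset\R^{d-1}$ with $|f(u,t')|\geq c$ for $t'\in O$.

We now use the minimum modulus theorem \cite[Chapter~I, Theorem~11]{Levin}. If $g$ is entire, $g(0)=1$ and $\log|g|\leq A$ on the disc of radius $2\ee R$, then $\log|g|\geq-CA$ on the disc of radius $R$, outside discs whose radii sum to at most $R/8$. Apply this to $f(u+\cdot,t')/f(u,t')$ with $t'\in O$ and $R=2T$. By Lemma~\ref{tube}, we obtain for large $T$ that
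\[
\Leb\{t\in[0,T]\times O\colon|f(t)|\geq\exp(-CT^\gamma)\}\geq cT.
\]
Combine this with \eqref{Rn}, with \eqref{ends} for $\eps=1/8$, and with Lemma~\ref{estimates}(2). The result is
\[
cT\,\nu\{|x|>\exp(CT^\gamma)\}\leq C_0.
\]
Thus $\nu\{|x|>y\}\leq C(\log y)^{-1/\gamma}$ for large $y$. Since $\gamma>m$ was arbitrary, (2) follows. The last assertion holds because there are L\'evy measures with no logarithmic moment of positive order.
\end{proof}

\begin{Example}
\begin{enumerate}
\item For $d\geq2$, an elliptic polynomial has no axial factor, since $v\cdot z$ has non-trivial real zeros. This covers the Helmholtz equation and the Whittle--Mat\'ern equations of integer order. It also covers the isotropic CARMA fields of \cite{BM} in odd dimensions $d\geq3$, whose kernels have rational Fourier transforms with denominator $a(z)=\prod_i(\la_i^2-z\cdot z)^{(d+1)/2}$.
\item The wave, heat and Schr\"odinger equations are solvable for every L\'evy basis in two or more space dimensions, but not in one. The Klein--Gordon equation with non-zero mass is solvable for every L\'evy basis even in one space dimension.
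\item Consider $(\partial_1+1)(\partial_2+1)Y=\eps Y+\La$ on the plane. For $\eps=0$, this is a causal CAR$(1)$ equation and a moment condition is needed. For every $\eps\neq0$, the symbol is irreducible with principal part $z_1z_2$, and no condition is needed.
\end{enumerate}
\end{Example}

\subsection{Non-uniqueness}

\begin{Theorem}\label{nonunique}
Suppose that $a$ has an irreducible factor which is not axial.
\begin{enumerate}
\item For every complex random variable $G$ on a free flow and every $\eps>0$, there is an equivariant smooth random field $H$ with $a(\partial)H=0$ and $\P(|H(0)-G|>\eps)<\eps$.
\item If \eqref{carma} has a strictly stationary solution, then it has such solutions with infinitely many different laws.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Let $P$ be the factor in question, and take $s=\infty$ and $U=0$. There is only one associated variety $V_1$, so Lemma~\ref{grid} holds with $\cN$ in place of $\cN_1$.

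We claim that $\cN$ is dense in the measurable functions on any cube with respect to convergence in measure. It suffices to approximate a continuous function $f$. Fix $z\in V_1$. If $\la$ is small, then $f$ is uniformly close on each cell $K_\alpha$ meeting the cube to the solution $f(t_\alpha)\ee^{z\cdot(t-t_\alpha)}$, where $t_\alpha\in K_\alpha$. If $\delta/\la$ is small, the cells cover all but a small part of the cube. Lemma~\ref{grid} now gives the claim.

Let $\ell$ be given by Proposition~\ref{iteration} for $\cU=\{f\colon|f(0)|<\eps/2\}$ and $\eps/5$. Take a tower with base $B$, probability greater than $1-\eps/20$ and side $L\geq40d\ell/\eps$. For $\xi\in B$, let $h(\xi)$ be the first element of a dense sequence in $\cN$ such that
\[
\Leb\{t\in[0,L)^d\colon|h(\xi)(t)-G(T_t\xi)|\geq\eps/2\}<\eps L^d/5.
\]
Then $Y_1=Y^h$ is $(\ell,\eps/10)$-equivariant and $\P(|Y_1(0)-G|\geq\eps/2)\leq\eps/4$. Proposition~\ref{iteration} yields $H$.

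(2) Let $Y$ be a strictly stationary solution. By (1), we can take a non-zero strictly stationary $H$ with $a(\partial)H=0$, independent of $(Y,\La)$. Each $Y+nH$ is a strictly stationary solution. For a suitable test function $f$, the sequence $\langle Y+nH,f\rangle$ is not bounded in probability, so infinitely many laws occur.
\end{proof}

\begin{Corollary}
Let $d\geq2$, and let $a$ be elliptic with $\deg a>\deg b+d$. For every L\'evy basis and every continuous strictly stationary random field $G$, there is a sequence of continuous strictly stationary solutions of \eqref{carma} whose finite-dimensional distributions converge to those of $G$.
\end{Corollary}
\begin{proof}
The product of the flow of $\La$ and the canonical flow of $G$ is free. Theorem~\ref{main} gives an equivariant solution $Y$ on it, which is continuous by elliptic regularity and Sobolev embedding. Apply Theorem~\ref{nonunique}(1) to $G(0)-Y(0)$. By equivariance, $\P(|Y(t)+H(t)-G(t)|>\eps)<\eps$ for every $t$.
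\end{proof}

\begin{Remark}
If $a$ has no zero in $\bi\R^d$, then the Fourier transform shows that the only tempered solution of $a(\partial)H=0$ is zero. The additional solutions therefore grow very fast along a sparse set. They do not call into question the convolution models of \cite{BM,Berger1}. They show that, in contrast to $d=1$, a growth or moment condition on $Y$ has to be part of the definition of such a model.
\end{Remark}

\subsection{Causal CARMA equations}

We now obtain exact conditions for polynomials of the form
\begin{equation}\label{split}
a(z)=a_0(z)\,a_1(z_1)\cdots a_d(z_d),
\end{equation}
where $a_0$ has no axial factor. Each of the $d+1$ factors may be constant. Let $r$ be the largest cardinality of a set $I\subset\{1,\dots,d\}$ such that $b$ does not belong to the ideal generated by $a_i(z_i)$, $i\in I$.

\begin{Theorem}\label{causal}
Let $a$ be as in \eqref{split}, and suppose that $a$ and $b$ have no common factor $z_i-\la$ with $\Re\la=0$. Then \eqref{carma} has a strictly stationary solution if and only if none of $a_1,\dots,a_d$ has a zero on the imaginary axis and
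\begin{equation}\label{logr}
\int_{|x|>1}(\log|x|)^r\,\nu(\dd x)<\infty.
\end{equation}
In this case, the solution is almost surely unique if and only if $a_0$ is constant.
\end{Theorem}
\begin{proof}
\emph{Necessity.} For $I\subset\{1,\dots,d\}$, consider a function
\begin{equation}\label{prod}
w(t)=\varphi(t_{I^c})\prod_{i\in I}t_i^{k_i}\ee^{-\la_it_i},
\end{equation}
where $\varphi\in C_c^\infty$ and $\la_i$ is a zero of $a_i$ of multiplicity greater than $k_i$. Suppose that, for each $i\in I$, either $\Re\la_i>0$, or $\Re\la_i=0$ and $k_i=0$. Put $w_T=w\prod_{i\in I}\chi_T(t_i)$. Since $a_i(-\partial_i)w=0$ for $i\in I$, the function $a(-\partial)w_T$ is a sum of $2^{|I|}$ test functions, one for each corner of $[0,T]^I$. They are supported in translates of a fixed compact set, and their $C^n$ norms are bounded in $T$.

If $Y$ is a strictly stationary solution, Lemma~\ref{estimates}(1) shows that $\langle\La,b(-\partial)w_T\rangle=\langle Y,a(-\partial)w_T\rangle$ is bounded in probability. Put $f=b(-\partial)w$. Lemma~\ref{estimates}(2) and $T\to\infty$ give, for some $R>0$,
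\begin{equation}\label{orthant}
\int_{\{t_I\geq0\}}\Big(\frac{\sigma^2|f(t)|^2}{R^2}+\int_\R\Big(1\wedge\frac{|xf(t)|^2}{R^2}\Big)\nu(\dd x)\Big)\dd t<\infty.
\end{equation}

Suppose that $a_i(\la)=0$ with $\Re\la=0$, and take $I=\{i\}$, $\la_i=\la$ and $k_i=0$. Since $z_i-\la$ does not divide $b$, we have $f\not\equiv0$ for $\varphi\not\equiv0$. But $|f|$ does not depend on $t_i$, which contradicts \eqref{orthant}. So there are no such zeros.

Next, let $r\geq1$, and let $I$ be a set of cardinality $r$ as in the definition of $r$. Reducing $b$ modulo the $a_i$, $i\in I$, leaves a non-zero remainder $\sum_\alpha b_\alpha(z_{I^c})z_I^\alpha$ with $\alpha_i<\deg a_i$. Choose $\alpha$ with $b_\alpha\neq0$. Let $u_i$ solve $a_i(-\partial_i)u_i=0$ with $u_i^{(j)}(0)=\mathbf 1_{\{j=\alpha_i\}}$ for $j<\deg a_i$. At $t_I=0$, the function $b(-\partial)(\varphi\prod_iu_i)$ equals $\pm b_\alpha(-\partial)\varphi\not\equiv0$. Expanding the $u_i$, we find a function \eqref{prod} with $f\not\equiv0$. After reflecting coordinates, $\Re\la_i>0$ for $i\in I$.

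We have $f=\ee^{-\la\cdot t_I}S(t)$, where $S\not\equiv0$ is a polynomial in $t_I$ whose coefficients are smooth functions of $t_{I^c}$. For a non-constant polynomial, the proportion of $[0,T]^I$ on which its modulus exceeds a given constant tends to one. Hence, whether or not $S$ depends on $t_I$,
\[
\Leb\{t\colon t_I\in[0,T]^I,\ |f(t)|\geq\ee^{-CT}\}\geq cT^r
\]
for large $T$. By Fubini's theorem, \eqref{orthant} implies \eqref{logr}.

\emph{Sufficiency.} Expand $b/(a_1\cdots a_d)$ into partial fractions in each variable. This gives a unique linear combination of terms
\[
z_{I^c}^\alpha\prod_{i\in I}(z_i-\la_i)^{-k_i},\quad k_i\geq1.
\]
If $b$ lies in the ideal generated by $a_i$, $i\in I$, then no term has poles in all the variables $z_i$, $i\in I$. Thus only sets with $|I|\leq r$ occur. For such a term, let $g(u)$, $u\in\R^I$, be the product of the exponentially decaying fundamental solutions of the operators $(\partial_i-\la_i)^{k_i}$.

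Fix $s<-d/2$. By \eqref{logmom}, stationarity and the Borel--Cantelli lemma over $\Z^I$, we have almost surely
\[
\|\theta\,\tau_{-u}\La\|_{H^s}=O(\ee^{\eta|u|}),\quad u\in\R^I,
\]
for all $\theta\in C_c^\infty$ and $\eta>0$. Hence $g*\La=\int_{\R^I}g(u)\tau_{-u}\La\,\dd u$ converges in $H^s_\loc$, is equivariant and satisfies $\prod_{i\in I}(\partial_i-\la_i)^{k_i}(g*\La)=\La$. The corresponding linear combination $X$ of the fields $\partial^\alpha(g*\La)$ solves $a_1(\partial_1)\cdots a_d(\partial_d)X=b(\partial)\La$. Theorem~\ref{main} and Remark~\ref{selection} provide an equivariant $Y$ with $a_0(\partial)Y=X$.

\emph{Uniqueness.} If $a_0$ is not constant, Theorem~\ref{nonunique}(1) on the flow of $\La$ gives a second solution $Y+H$. Let $a_0$ be constant, and let $H$ be the difference of two strictly stationary solutions. For each test function $f$, the family $\langle\tau_tH,f\rangle$, $t\in\R^d$, is bounded in probability, and the derivatives of $H$ inherit this property. Suppose that $H'$ has this property and $(\partial_i-\la)H'=0$ with $\Re\la\neq0$. With the $i$th unit vector $e_i$, we get $\langle H',f\rangle=\ee^{-\la u}\langle\tau_{ue_i}H',f\rangle$, which tends to zero in probability as $u\Re\la\to\infty$. So $H'=0$. Removing the linear factors of $a$ one at a time yields $H=0$.
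\end{proof}

For the model of \cite{Pham}, it follows that neither the moment condition nor the restriction to mild solutions loses any stationary solution.

\begin{Corollary}
Let $\mathbf c\in\R^p\setminus\{0\}$, and let the eigenvalues of $A_1,\dots,A_d\in\R^{p\times p}$ have strictly negative real parts. The state equation \eqref{state} has a strictly stationary solution if and only if $\int_{|x|>1}(\log|x|)^d\,\nu(\dd x)<\infty$. The solution is then unique and equals the mild solution
\[
X=\big(\ee^{A_1t_1}\cdots\ee^{A_dt_d}\mathbf c\,\mathbf 1_{\{t_1,\dots,t_d\geq0\}}\big)*\La.
\]
\end{Corollary}
\begin{proof}
Let $a_i$ be the characteristic polynomial of $A_i$. Applying adjugate matrices to \eqref{state} gives
\[
a_1(\partial_1)\cdots a_d(\partial_d)X=\operatorname{adj}(I_p\partial_1-A_1)\cdots\operatorname{adj}(I_p\partial_d-A_d)\mathbf c\,\La.
\]
The vector of polynomials on the right is non-zero and has degree less than $p$ in each variable. So $r=d$ for each of its non-zero components. Necessity and uniqueness now follow from Theorem~\ref{causal} and its proof. Under the moment condition, the convolution converges as in that proof. It solves \eqref{state} because $\ee^{A_1t_1}\cdots\ee^{A_dt_d}\mathbf 1_{\{t_1,\dots,t_d\geq0\}}$ is a fundamental solution \cite[Theorem~3.5]{Pham}.
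\end{proof}

For axial factors not covered by \eqref{split}, such as the heat operator in one space dimension, Theorem~\ref{dichotomy} shows that some logarithmic moment is necessary. We have not determined its exact order, nor whether the stationary solution is unique when all factors are axial.

\end{document}
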